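# Sharp Bounds on Ignition in Polymer Electrolyte Membrane Fuel Cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polymer electrolyte membrane (PEM) fuel cell fed with dry gases can ignite its current by hydrating its own membrane. We bound where and when this happens in a convection–diffusion model of the flow channel, for every nondecreasing conductivity law and every load. In counter-current flow the wettest point of each steady profile, including the critical one, lies between two explicit positions. Co-current flow needs a higher membrane voltage to reach the same hydration, by a factor that lies between $1+\mathrm{Pe}/8$ and $(2+\mathrm{Pe}/2)^2$ for equal gas flows, where Pe is the Péclet number. These bounds, and their versions for unequal flows, are optimal over steady profiles. At fixed total flow, balanced streams need the least membrane voltage. Counter-current flow also has the smaller membrane loss at every current.

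---

A PEM fuel cell that runs on dry gases needs no humidifiers, but it must wet its own membrane. Current makes water and water lowers the resistance, so the cell can jump from a dry, nearly idle state to a conducting one [1,2]. The jump is the counterpart of a thermal explosion, with water in the role of heat [3].

Benziger, Chia, De Decker and Kevrekidis resolved this ignition along a flow channel [4]. In their experiments and six-segment simulations it began at the outlet when the gases flowed together, and in the interior when they were opposed. Fronts then moved toward the inlets. Later work with tanks-in-series models showed how the operating parameters move the high-current spot [5,6], and Nazarov and Promislow analyzed ignition waves in a stirred cell [7]. The benefit of counter-flow with dry feeds is also known from simulations [8]. These studies use particular conductivity laws. For general reaction laws, explosion thresholds have been studied in incompressible flows with cold walls [9,10], and hot spots have been located in problems without drift [11]. We know of no such bounds for opposed open streams.

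Here we prove optimal bounds on the ignition site and threshold that hold whatever the conductivity law. They show that ignition well inside the channel requires nearly balanced flows or strong membrane diffusion. We also prove that balanced counter-flow is the best way to divide a given total flow. The tools are classical: phase-plane lengths, supersolutions, reflection and zero counting.

**Modeling.** Let $a(x,t)$ be the water activity in a channel of unit length. In the model of Ref. [4], the membrane is in local equilibrium with both gases, and neighboring segments exchange water with coefficient $k_m$. We study its continuum limit, in which the number $N$ of segments grows at fixed $D=k_m/N$:

$$c(a)\,a_t=Da_{xx}-(q_1-q_2)\,a_x+\frac{U g(a)}{2\mathcal F},\tag{1}$$

$$Da_x=q_1a\ \text{ at }x=0,\qquad Da_x=-q_2a\ \text{ at }x=1,\tag{2}$$

$$U=V-RI,\qquad I=U\int_0^1 g(a)\,dx.\tag{3}$$

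Here $c>0$ is a smooth water capacity, $\mathcal F$ the Faraday constant, $V$ the thermodynamic voltage, $R$ the load, $I$ the current and $U$ the voltage across the membrane. We neglect the weak dependence of $V$ on $a$ and the change of the gas flows along the channel.

The constants $q_1\ge q_2$ are the volumetric flows toward $+x$ and $-x$, multiplied by the saturated vapor concentration. Write $Q=q_1+q_2$. In counter-current flow (cc), $q_1$ and $q_2>0$ belong to the two gases. In co-current flow (co) of the same gases, $(q_1,q_2)$ is replaced by $(Q,0)$.

We assume only that the conductance $g$ is positive, continuous and nondecreasing for $a\ge0$, and smooth for $a>0$. This includes the Nafion law $g\propto\exp(14a^{0.2})$ used in Ref. [4].

Set $\alpha=q_1/D$, $\beta=q_2/D$, $P=\alpha-\beta$, $\mathrm{Pe}=\alpha+\beta$ and $f=Ug/(2\mathcal FD)$. A steady profile satisfies

$$a''-Pa'+f(a)=0,\qquad a'(0)=\alpha a_0,\qquad a'(1)=-\beta a_1,\tag{4}$$

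where $a_0=a(0)$ and $a_1=a(1)$. Integration gives the water balance

$$I=2\mathcal F\,(q_1a_1+q_2a_0).\tag{5}$$

We show below that for each $M>0$ there is exactly one steady profile with maximum $M$. Let $x^*$ be the position of that maximum, and let $U(M)$ and $I(M)$ be the voltage and current. The profile is a steady state of the loaded cell when $V=V(M):=U(M)+RI(M)$.

As in explosion theory [3], ignition is the loss of the dry branch at a turning point of $V(M)$, and the ignition site is $x^*$ there. The results hold for every $M$, so they cover the critical, unstable and ignited profiles alike.

For counter-current flow, define the weights

$$w(x)=\frac{1-(\beta/\alpha)e^{-Px}}{P},\qquad \bar w(x)=\frac{(\alpha/\beta)e^{P(1-x)}-1}{P},\tag{6}$$

and put $A(x)=\int_0^xw$ and $B(x)=\int_x^1\bar w$. For $P=0$ the weights are $1/\alpha+x$ and $1/\beta+1-x$. Let $u>0$ solve $u'=u/w$ with $u(0)=1$.

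**Results.** Co-current flow gives $x^*=1$, and equal opposed flows give $x^*=1/2$. The remaining cases are as follows.

**Theorem 1 (site).** *Let $q_1>q_2>0$. Every steady profile satisfies*

$$\frac{q_1}{Q}<x_-\le x^*\le x_+,\tag{7}$$

*where*

$$x_-=\frac1P\ln\frac{\alpha^2e^P-\beta^2}{P(\alpha\beta+\alpha+\beta)},\qquad x_+=\min\left\{1,\ \frac1P\ln\frac{\alpha^2e^P+\beta^2}{2\alpha\beta}\right\}.\tag{8}$$

*Neither $x_-$ nor $x_+$ can be improved. At fixed $M$, $x^*$ increases strictly with $q_1$ and decreases strictly with $q_2$. If $ag'/g\le n$ up to the level $M$, then also*

$$\int_0^{x^*}w(x)\left[\frac{u(x)}{u(x^*)}\right]^ndx\le B(x^*).\tag{9}$$

As $D\to0$ at any fixed unequal flows, $1-x_-=O(P^{-1}\ln P)$. The site therefore moves to the outlet of the stronger stream for every conductivity law. Conversely, the site stays a law-independent distance from that end exactly when $x_+<1$. With $\rho=q_1/q_2$, this condition is $\rho(2-\rho)e^P>1$, which requires a flow ratio below two.

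**Theorem 2 (threshold).** *For every $M$,*

$$1<K_-\le\frac{U_{\rm co}(M)}{U_{\rm cc}(M)}<K_+,\qquad K_-=\mathrm{Pe}\,A(x_-),\quad K_+=[\mathrm{Pe}\,w(x_+)]^2,\tag{10}$$

*where $x_\pm=1/2$ if $P=0$. Neither constant can be improved. For equal flows,*

$$K_-=1+\mathrm{Pe}/8,\qquad K_+=(2+\mathrm{Pe}/2)^2.\tag{11}$$

*For every load, $V_{\rm cc}(M)<V_{\rm co}(M)$. At fixed $Q$ and $M$, $U_{\rm cc}$ increases strictly with $q_1-q_2$.*

**Theorem 3 (current).** *Let $g$ be strictly increasing. If a counter-current and a co-current profile carry the same current, then $U_{\rm cc}<U_{\rm co}$. For $R>0$, every co-current steady state is exceeded in current by a counter-current steady state at the same $V$ and $R$.*

**Theorem 4 (start-up and fronts).**

*(a) Start from any steady state and vary $V$, $R$ and the flows smoothly, keeping $q_2=0$, or $q_1=q_2$, or $q_1>q_2>0$ throughout. While the solution exists, its only critical point in $x$ is a maximum. This lies at $1$, at $1/2$, or in $(1/2,1)$, respectively.*

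*(b) Fix the parameters and let $U^*(M)=\max_{M'\le M}U(M')$. If $V\le U^*(M)$, a cell that starts below a profile attaining this maximum never exceeds the activity $M$. If $V>[1+Rg(M)]\,U^*(M)$, every positive initial state exceeds $M$ in finite time.*

*(c) Every co-current steady state satisfies*

$$e^{-\mathrm{Pe}(1-x)}\le\frac{2\mathcal FQ}{I}\,a(x)\le x+\frac{1-e^{-\mathrm{Pe}(1-x)}}{\mathrm{Pe}}.\tag{12}$$

By (a), the zone above any given current density is a single interval. By (b) and eq. 10, whenever $K_->1+Rg(M)$ there is a range of $V$ in which the counter-current cell passes the level $M$ and a dry co-current cell does not. By (c) and $I<V/R$, the inlet activity is below $V(1-e^{-\mathrm{Pe}})/(2\mathcal FQR\,\mathrm{Pe})$. A steady front marking any higher activity cannot reach the inlet.

**Derivation.** Primes denote derivatives with respect to a function's argument, either the position $x$ or the activity level $h$.

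*Half-profiles.* Since $e^{-Px}a'$ decreases strictly, a steady profile has a single maximum. To its left, the slope is a positive function $p(h)$ of the level, with

$$p'=P-f/p,\qquad p(M)=0,\qquad p^2\sim2f(M)(M-h)\ \text{ as }h\to M.\tag{13}$$

We continue this solution to all $0<h<M$. The function $p-\alpha h$ decreases strictly, so it vanishes at one level, $a_0$. The left part has length $\ell=\int_{a_0}^Mdh/p$.

The right part is the same construction with $(P,\alpha)$ replaced by $(-P,\beta)$. Call its slope magnitude $m(h)$ and its length $\bar\ell$, with $\bar\ell=0$ if $\beta=0$.

We use one comparison rule repeatedly:

> If $\tilde p>0$ below $M$ and $\tilde p'\le P-f/\tilde p$, then $\tilde p\ge p$.

Indeed, $(\tilde p-p)'\le f(\tilde p-p)/(p\tilde p)$. A negative difference would therefore persist up to $h=M$, where the difference is nonnegative. The rule needs only $f>0$.

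Consequently $\ell$ increases strictly with $P$ and $\alpha$, and decreases strictly with $U$. Subtracting two copies of eq. 13 also shows that raising $P$ by $\epsilon$ lowers $p$ by at most $\epsilon(M-h)$.

The weights satisfy $w'=1-Pw$ and $\bar w'=-1-P\bar w$, with $w(0)=1/\alpha$ and $\bar w(1)=1/\beta$. Differentiation using eq. 4 then verifies

$$a-wa'=\int_0^xwf\,dx,\qquad a+\bar wa'=\int_x^1\bar wf\,dx.\tag{14}$$

The first identity also holds for co-current flow, with $w=1/\mathrm{Pe}$. At the peak it gives $M/f(M)\le A(\ell)\le M/f(0)$, and the right part obeys a similar bound.

The total length $T=\ell+\bar\ell$ thus falls continuously from $\infty$ to $0$ as $U$ grows. Exactly one value $U(M)$ gives $T=1$. It is continuous in $M$ and tends to $0$ with $M$. Equation 14 also shows that $a/u$ is nonincreasing.

*Proof of eqs. 7–9.* For $P>0$, eq. 13 gives $m^2-p^2=2P\int_h^M(p+m)\,dh>0$. Hence $m(a_0)-\beta a_0>p(a_0)-\alpha a_0=0$, so $a_1>a_0$.

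At each level define $z=wp$ on the left and $\bar z=\bar wm$ on the right. Set $z=h$ below $a_0$ and $\bar z=h$ below $a_1$. Above these levels, eq. 14 reads

$$z'=1-\frac{fz}{p^2},\qquad \bar z'=1-\frac{f\bar z}{m^2}.\tag{15}$$

On $(a_0,a_1]$ we have $z<h=\bar z$. At a first level below $M$ where $z=\bar z$, we would need $z'\ge\bar z'$. Equation 15 forbids this because $p<m$. Therefore $z<\bar z$ throughout $(a_0,M)$.

Now let $h\to M$, where $m/p\to1$. This gives $w(x^*)\le\bar w(x^*)$. Since $w-\bar w$ increases with $x$, that inequality is $x^*\le x_+$.

For the lower bound, write $w\,dx=d(h-z)/f$ and integrate by parts. Doing the same on the right and subtracting yields

$$A(x^*)-B(x^*)=\int_{a_0}^M(\bar z-z)\,\frac{f'}{f^2}\,dh\ge0.\tag{16}$$

The function $A-B=(1+1/\alpha+1/\beta-w-\bar w)/P$ is increasing and vanishes at $x_-$. Thus $x^*\ge x_-$, with equality for constant $g$.

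To compare $x_-$ with $q_1/Q$, put $\eta=\ln(\alpha/\beta)$ and $\tau=\tanh(\eta/2)$. The inequality $x_->q_1/Q$ is equivalent to
$$e^{-\tau y}\sinh(\eta+y)>y+\sinh\eta\qquad\text{at }y=P/2.$$
The two sides agree in value and slope at $y=0$. The left side is strictly convex for $y>0$, because $\tanh(\eta+y)>\tanh\eta=2\tau/(1+\tau^2)$. This proves the inequality.

Raising $q_1$ or lowering $q_2$ at fixed $U$ increases $\ell$ and decreases $\bar\ell$. If restoring $T=1$ lowers $U$, then $\ell$ grows further. If it raises $U$, then $\bar\ell$ shrinks further. In either case $x^*$ increases.

Finally, eq. 14 gives $\int_0^{x^*}wf=\int_{x^*}^1\bar wf\le f(M)B(x^*)$. On the left, $f(a)\ge f(M)(a/M)^n$ and $a/M\ge u/u(x^*)$. This proves eq. 9.

*Lower bound in eq. 10.* Take a counter-current profile and write $\ell=x^*$. Let $e$ solve $e''-Pe'=-1$ on $[0,\ell]$, with $e'(0)=\alpha e(0)$ and $e'(\ell)=0$. Then $e(\ell)=A(\ell)$.

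Define $\Phi$ by $a=\Phi(e)$. Its derivative $a'/e'$ is the mean of $f(a(\xi))$ over $x<\xi<\ell$ with weight $e^{-P\xi}$. This mean is nondecreasing in $x$ and is at least $f(a(x))$.

Since $a'/a=e'/e$ at $x=0$, $\Phi$ extends below $e(0)$ as a straight line through the origin with matching slope. The extended $\Phi$ is convex and satisfies $\Phi'\ge f(\Phi)$. Above $e(0)$, eq. 4 becomes

$$\Phi'-\Phi''\,e'^2=f(\Phi).\tag{17}$$

Put $K=\mathrm{Pe}\,A(\ell)$, and let $\tilde e$ be the co-current profile with constant source $K$. Its peak is also $A(\ell)$. It has two further properties.

1. At equal levels, $\tilde e'^2\le Ke'^2$. Indeed, $\tilde e'/\sqrt K$ obeys eq. 13 with unit source and drift $\sqrt{\mathrm{Pe}/A(\ell)}$. This drift is at least $P$, because $PA(\ell)\le1$.

2. We have $\tilde e(0)\le e(0)$. Indeed,
$$\frac{e(\ell)}{e(0)}=1+\alpha\ell\left[\frac1{1-e^{-P\ell}}-\frac1{P\ell}\right]$$
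increases with $\alpha\ell$ and with $P\ell$. For $\tilde e$, both are replaced by the larger number Pe.

Now let $b=\Phi(\tilde e)$. Equation 17 and property 1 give
$$\mathrm{Pe}\,b'-b''=K\Phi'-\Phi''\tilde e'^2\ge Kf(b).$$
Where $\Phi$ is linear, the same inequality follows from $\Phi'\ge f(\Phi)$. Property 2 gives $b'(0)=\mathrm{Pe}\,b(0)$, and $b(1)=M$.

By the comparison rule, the co-current half-profile with source $Kf$ and peak $M$ has slope at most that of $b$. Its length is therefore at least 1. Hence $U_{\rm co}\ge KU_{\rm cc}\ge K_-U_{\rm cc}$.

Constant $g$ gives equality. For a unit source the counter-current peak is $A(x_-)$, and the water balance gives $1=\alpha a_1+\beta a_0<\mathrm{Pe}\,A(x_-)$. Thus $K_->1$.

*Upper bound in eq. 10.* Consider the co-current half-profile with source $[\mathrm{Pe}\,w(\ell)]^2f$, and let $Z$ be its slope divided by Pe. Then $Z'=1-w(\ell)^2f/Z$, whereas $z'=1-w^2f/z$ with $w\le w(\ell)$. The comparison rule gives $Z\ge z$.

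This half-profile therefore ends at a level at least $a_0$, and its length is at most
$$\frac1{\mathrm{Pe}}\int_{a_0}^M\frac{dh}{z}=\frac1{\mathrm{Pe}}\int_0^\ell\frac{dx}{w}\le\frac{\alpha}{\mathrm{Pe}}<1.$$
So $U_{\rm co}/U_{\rm cc}<[\mathrm{Pe}\,w(\ell)]^2\le K_+$.

Equation 5 gives $I_{\rm cc}(M)<2\mathcal FQM=I_{\rm co}(M)$. Together with eq. 10, this shows that $V_{\rm cc}(M)<V_{\rm co}(M)$.

*Optimality of $x_+$ and $K_+$.* Take $f=\tfrac12s^2\nu e^{\nu(h-M)}$ and let $\nu\to\infty$ at fixed $s$. With $\sigma=M-h$, eq. 13 gives
$$p^2=s^2(1-e^{-\nu\sigma})-2P\int_0^\sigma p\,d\sigma.$$
The slopes are uniformly bounded, and $p^2\ge C\min(1,\nu\sigma)$ for small $\sigma$, with $C>0$ independent of large $\nu$. The levels within $\epsilon$ of $M$ thus contribute $O(\epsilon+1/\nu)$ to the length. Below them, $p\to s-P\sigma$ as long as this is positive.

The limit is a source-free profile that reaches $a=M$ with slope $s$. Such a profile has $a/a'=w$. Hence $\ell$ tends to the root of $w(\ell)=M/s$. The limit is $0$ if $M/s<w(0)$, and $\infty$ if $M/s>\sup w$. The right part behaves likewise.

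All these lengths decrease with $s$, so the value of $s$ selected by $T=1$ converges to the one selected by the limiting lengths. In counter-current flow this gives $x^*\to x_+$ and $s\to M/w(x_+)$. In co-current flow $w\equiv1/\mathrm{Pe}$, so $s\to\mathrm{Pe}\,M$. Since $U\propto s^2$, the voltage ratio tends to $K_+$.

*Balanced flows are best.* Fix $f$, $M$ and Pe, and let $0<P<\mathrm{Pe}$. Since $T$ decreases with $U$, it suffices to prove $dT/dP>0$.

Define $X=\partial_P(1/p)$, $Y=-\partial_P(1/m)$ and $d=1/p-1/m$. By the estimate following the comparison rule, all three are nonnegative and bounded near $M$. Equation 13 gives

$$p^2X'=(3f-2Pp)X-1,\qquad m^2Y'=(3f+2Pm)Y-1,$$
$$d'=fd\left(\frac1{p^2}+\frac1{pm}+\frac1{m^2}\right)-P\left(\frac1{p^2}+\frac1{m^2}\right).$$

We claim that

$$3fY\le1,\qquad fd\le P,\qquad X\ge Y.\tag{18}$$

If either of the first two inequalities failed at some level, it would fail at all higher levels. Then $Y$ or $d$ would diverge at $M$, since $1/m^2$ and $1/(pm)$ are not integrable there.

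For the third inequality, note that
$$(X-Y)'=\left(\frac{3f}{p^2}-\frac{2P}{p}\right)(X-Y)+(3fY-1)\left(\frac1{p^2}-\frac1{m^2}\right)-2PY\left(\frac1p+\frac1m\right).$$
The last two terms are nonpositive. So $p^3e^{-Px(h)}(X-Y)$ is nonincreasing in $h$, where $x(h)$ is the position on the left. It vanishes at $M$, which proves the claim.

In the rest of this argument, subscripts 0 and 1 denote values at the levels $a_0$ and $a_1$, and unmarked integrals run from $a_0$ to $a_1$. Put
$$\kappa=\frac1{\alpha\beta h+f},\qquad \delta=a_1\kappa_1-a_0\kappa_0,\qquad \theta=f_0\kappa_0<1.$$
Then
$$\delta=\kappa_0\kappa_1(a_1f_0-a_0f_1)\le\theta\kappa_1(a_1-a_0).$$
Differentiating the two lengths and the end conditions $p_0=\alpha a_0$ and $m_1=\beta a_1$ gives

$$\frac{dT}{dP}=\int_{a_1}^M(X-Y)\,dh+\int X\,dh+\kappa_0p_0^2X_0-\kappa_1m_1^2Y_1-\frac\delta2.\tag{19}$$

Let $k$ solve $p^2k'=1-fk$ with $k_0=\kappa_0$. Since $\kappa$ decreases and $k'>0$ wherever $k\le\kappa$, we have $k\ge\kappa\ge\kappa_1$ on $[a_0,a_1]$. Therefore $S:=\int k\,dh-\delta/2>0$.

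Using $(kp^2X)'=X-k$ and eq. 18 in eq. 19, we obtain
$$\frac{dT}{dP}\ge(1-3f_1Y_1)\,S+Y_1G,\qquad G:=3f_1S+k_1p_1^2-\kappa_1m_1^2.$$
It remains to show that $G>0$. We have the identities
$$(kp^2)'=1+(2Pp-3f)k,$$
$$\kappa_0p_0^2=a_0(1-f_0\kappa_0)+Pa_0\kappa_0p_0,\qquad \kappa_1m_1^2=a_1(1-f_1\kappa_1)-Pa_1\kappa_1m_1.$$
Together with $f_0\le f_1$, they give

$$G\ge\int[3(f_1-f)+2Pp]\,k\,dh+P(a_0\kappa_0p_0+a_1\kappa_1m_1)-\frac{f_1\delta}{2}.\tag{20}$$

By eq. 13, $f_1(a_1-a_0)=\int(f_1-f+Pp)\,dh+(p_0^2-p_1^2)/2$. The bound on $\delta$ then yields
$$\frac{f_1\delta}{2}\le\frac12\int(f_1-f+Pp)\,k\,dh+\frac{\theta\kappa_1}{4}(p_0^2-p_1^2).$$
If $p_1\ge p_0$, eq. 20 already gives $G>0$. Otherwise we use three estimates:

- $p_0^2-m_1^2\le Pa_0(p_0+m_1)$, because $\alpha a_0-\beta a_1\le Pa_0$;
- $m_1^2-p_1^2\le2Pp_1m_1^2/f_1$, by eq. 18;
- $\theta\le\min\{1,\,f_1/(\beta p_0)\}$.

They give $\theta(p_0^2-p_1^2)\le P(a_0p_0+3a_1m_1)$. Since $\kappa_1\le\kappa_0$, eq. 20 again gives $G>0$. This completes Theorems 1 and 2.

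*Proof of Theorem 3.* Let $a$ be a counter-current profile and $b$ a co-current profile with the same current. By eq. 5 and $a_0\le a_1$, we have $\max b\le a_1$.

Suppose $U_{\rm cc}\ge U_{\rm co}$. The comparison rule, applied below the level $\max b$, shows that the rising part of $a$ is at least as steep as $b$ at each level. In particular $p(b(0))\ge\mathrm{Pe}\,b(0)>\alpha b(0)$, so $a_0>b(0)$.

Thus $a$ starts higher and reaches each level up to $\max b$ earlier. After that it stays at or above $\max b$. Hence $a>b$ on $[0,1)$, and eq. 3 gives $I_{\rm cc}>I_{\rm co}$, a contradiction.

For the second claim, $I_{\rm cc}(M)$ is continuous, tends to $0$ with $M$, and is at least $2\mathcal Fq_2M/u(1)$. Take the largest $M$ at which it equals the co-current value. There $V_{\rm cc}(M)<V$ by the first claim. Since $V_{\rm cc}\ge RI_{\rm cc}\to\infty$, some larger $M$ has $V_{\rm cc}(M)=V$, and its current is larger.

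*Proof of Theorem 4.* Regard $U(t)$ as a given function. The maximum principle [12] gives $a>0$.

(a) The derivative $a_x$ solves a homogeneous linear parabolic equation and is positive at $x=0$. If $q_2=0$, it vanishes at $x=1$, so it is positive on $[0,1)$.

If $q_2>0$, it is negative at $x=1$. For a solution of such an equation that is nonzero at both ends, the number of zeros cannot increase, and it drops at any multiple zero [13]. Hence $a_x$ keeps exactly one simple zero. For $q_1=q_2$, symmetry places this zero at $1/2$.

For $q_1>q_2>0$, set $v=q_1-q_2$ and $\omega(x,t)=a(1-x,t)-a(x,t)$ on $[0,1/2]$. With a bounded coefficient $\gamma$,
$$c(a(1-x,t))\,\omega_t-D\omega_{xx}-v\omega_x-\gamma\omega=2va_x.$$
The boundary conditions are $q_2\omega-D\omega_x=va>0$ at $x=0$ and $\omega=0$ at $x=1/2$.

Initially the peak lies beyond $1/2$ by Theorem 1. Also $\omega\ge0$ initially. To see this, note that the two positions of a level $h\ge a_1$ have a sum that is at least 1 at $h=a_1$ and has derivative $1/p-1/m>0$. Levels below $a_1$ occur only on the left.

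Suppose the peak first reaches $1/2$ at a time $t_1$. Until then $a_x\ge0$ on $[0,1/2]$, so $\omega>0$ for $x<1/2$. Hopf's boundary lemma [12] gives $-2a_x=\omega_x<0$ at $(1/2,t_1)$, a contradiction.

(b) Since $U(t)\le V$, a profile attaining $U^*(M)\ge V$ is a supersolution. This proves the first claim.

Conversely, suppose $a\le M$ for all time. Then $U(t)\ge U_1:=V/[1+Rg(M)]>U^*(M)$. A steady profile with a small enough peak lies below the initial state and is a subsolution at voltage $U_1$. The solution starting from it at that fixed voltage increases in time and stays below $a$. It therefore converges to a steady profile with voltage $U_1$ and peak at most $M$ [14]. This contradicts the definition of $U^*(M)$.

(c) Here $M=I/(2\mathcal FQ)$ and $u=e^{\mathrm{Pe}\,x}$. The lower bound holds because $a/u$ is nonincreasing. The construction of $\Phi$ applies with $\ell=1$, and convexity with $\Phi(0)=0$ gives $a\le Me/e(1)$. This is the upper bound. ∎

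**Discussion.** The simulation parameters of Ref. [4] correspond to $\alpha\approx0.86$ and $\beta\approx0.46$, taking the vapor pressure at 47 °C as 10.6 kPa. For these values the formulas give $x_-\approx0.655$ and $K_-\approx1.14$.

The Nafion law has $ag'/g\le2.8$ for $a\le1$. With $n=2.8$, eq. 9 fails at $x^*=0.78$, where its two sides are about 0.56 and 0.52. It also fails beyond that point. The right side decreases, while the left side $L$ has $L'=w-nL/w\ge0$, because $L\le w^2/n$. Every subsaturated steady profile therefore peaks between 22% and 35% of the channel length from the hydrogen inlet. At $M=0.01$ with the 5 Ω load, $Rg(M)\approx0.016$, so Theorem 4(b) fixes the dynamic threshold to within 2%.

The results have limits. The upper bounds $x_+$ and $K_+$ are optimal over all steady profiles, and we do not claim that they are approached at turning points. The window of Theorem 1 concerns steady profiles; for rapid start-ups we prove only Theorem 4(a). We compare thresholds rather than delays, so we give no front speeds and do not explain the longer counter-current induction period reported in Ref. [4]. Theorem 3 agrees in direction with the larger counter-current output measured there, but that cell contained liquid water, which eq. 1 omits along with interfacial transfer resistance.

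Within this model, two transport numbers confine the ignition site and the advantage of counter-flow, for any nondecreasing conductivity law. Opposing the streams always lowers the voltage needed to hydrate the membrane. Balancing them lowers the membrane voltage furthest and places ignition at the center of the channel.
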